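# Asymptotics for complete-linkage clustering under the random graph hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider complete-linkage clustering of $n$ objects whose dissimilarities are independent, with a common continuous law. This is the classical null model of cluster analysis. For single linkage it reduces to the Erdős–Rényi graph process, whereas for complete linkage it has been studied mainly by simulation. We determine the asymptotic number and sizes of the clusters at every level of the hierarchy at which the clusters are numerous. The hierarchy is built in separated waves, in each of which almost all clusters merge in pairs. The number of clusters follows an explicit staircase, and almost all cluster sizes are asymptotic to powers of two. At a fixed threshold these sizes are of order $\sqrt{\log n}$, with log-periodic oscillations. We also show that the expected mean depth of the dendrogram is $\log_2 n+O(1)$, which is within a constant of the minimum over all binary trees.

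*MSC subject classifications.* Primary 60C05, 62H30; secondary 05C80, 60J90.

*Key words.* Complete linkage, random graph hypothesis, dendrogram, coalescent, block counting process, Sackin index.

## 1. Introduction and main results

### 1.1. Background

Let $U_{ij}=U_{ji}$ be dissimilarities between the distinct elements of $\{1,\dots,n\}$. For disjoint sets $A$ and $B$, put
$$d(A,B)=\max_{i\in A,\ j\in B}U_{ij}.$$
*Complete linkage* starts from the partition into singletons and repeatedly merges the two blocks, or clusters, with the smallest value of $d$. This value is the *height* of the merger, and successive heights increase. We write $\Pi_t$ for the partition obtained after all mergers of height at most $t$, and $N_t$ for its number of blocks. The binary tree that records the mergers is the *dendrogram*. The method goes back to Sørensen [17] and Johnson [12], and is one of the standard clustering procedures.

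Complete linkage returns a hierarchy for any input. To interpret its output, one needs to know what it does to data without structure. The usual null model is the *random graph hypothesis* of Ling [14], under which all rankings of the dissimilarities are equally likely; see [11], Chapter 4, and [4] for surveys. Since only the ranks affect the sequence of mergers, we formulate it as follows.

**Assumption.** The variables $U_{ij}$, $i<j$, are independent and uniform on $(0,1)$.

The pairs with $U_{ij}\le t$ then form the random graph $G(n,t)$. The clusters of single linkage are the components of this graph, so their null distribution is well understood. The blocks of $\Pi_t$ are cliques of $G(n,t)$, but which cliques appear depends on the order in which the edges arrived. Baker and Hubert [1] therefore calibrated their goodness-of-fit test for complete linkage by simulation, and Matula [15] used the largest clique of a random graph as a benchmark. Other work postulates a law for the dendrogram itself [16], or treats worst-case inputs [6]. In experiments, complete linkage tends to produce shallow trees; see, for example, [9].

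Two rigorous facts are available from random graph theory. For fixed $t$, no block exceeds the clique number, which is asymptotic to $2\log n/\log(1/t)$ [10]. For $t$ of order $1/n$, the process is essentially the greedy matching analyzed by Dyer, Frieze and Pittel [7]. We know of no earlier determination of the asymptotics of $N_t$ beyond this initial phase, or of the shape of the dendrogram. These are the problems addressed here.

### 1.2. Main results

Put $m_k=n2^{-k}$ for $k\ge0$. For $t\in(0,1)$, let $k=k(t)$ be the smallest nonnegative integer such that $t^{4^k}\le m_k^{-1/2}$, and define
$$v_t=\frac{m_k}{2}\Big(1+\frac1{1+m_kt^{4^k}}\Big).\tag{1.1}$$
All limits are taken as $n\to\infty$.

**Theorem 1.1.** *If $t=t(n)\in(0,1)$ satisfies $n^2(1-t)\to\infty$, then $N_t/v_t\to1$ in probability.*

This is proved in Section 4.

**Remark 1.2.** (a) The theorem covers all thresholds at which $N_t$ diverges. Indeed, $\binom{N_t}2$ is at most the number of dissimilarities exceeding $t$, so $N_t$ is tight when $n^2(1-t)$ is bounded.

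(b) The function $v$ is a staircase, whose $k$th step descends from $m_k$ to $m_k/2$. Heuristically, two blocks of size $2^k$ are ready to merge with probability $t^{4^k}$. Hence $m_k$ such blocks pair off when $m_kt^{4^k}$ is of order one, well before larger unions become possible. The difficulty is to show that the errors do not accumulate over as many as $\log_2n$ steps.

(c) Inverting (1.1) gives the heights of the mergers. Suppose that $m_k\to\infty$ and $K/m_k\to\kappa\in(\frac12,1)$. If $H_K$ is the height at which the number of blocks drops to $K$, then $m_kH_K^{4^k}\to2(1-\kappa)/(2\kappa-1)$ in probability.

Call a block $A$ *$k$-regular* if
$$\big||A|-2^k\big|\le2^k(\log m_k)^{-2}.$$
Call it *perfect* if the part of the dendrogram below it is a perfect binary tree. The size of a perfect block is exactly a power of two.

**Theorem 1.3.** *Let $K=K(n)\le n$ tend to infinity, and define $k$ by $m_{k+1}<K\le m_k$. Consider the complete-linkage partition into $K$ blocks.*

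*(a) It has $2K-m_k+o_P(K)$ blocks that are $k$-regular, and $m_k-K+o_P(K)$ blocks that are $(k+1)$-regular.*

*(b) If $K/(\sqrt n\log^{14}n)\to\infty$, then all but $o_P(K)$ of its blocks are perfect.*

Let $\Delta_n$ be the mean depth of the leaves of the dendrogram, so that $n\Delta_n$ is its Sackin index. Every binary tree with $n$ leaves has mean depth at least $\log_2n$.

**Theorem 1.4.** *There is an absolute constant $C$ such that $E\Delta_n\le\log_2n+C$ for all $n$.*

Theorems 1.3 and 1.4 are proved in Section 5.

**Remark 1.5.** The two usual models of a random binary tree, the Yule model and the uniform model, have expected mean depth asymptotic to $2\log n$ and $\sqrt{\pi n}$, respectively [3]. Thus complete linkage applied to pure noise gives a far more balanced tree than either. In particular, clusters of nearly equal sizes and long gaps between merger heights are not by themselves evidence of structure.

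### 1.3. Main tools

We regard $t$ as time and $(\Pi_t)$ as a coalescent. Conditioning on its past can only slow mergers down, which gives an upper bound on their rates. Lower bounds are harder, because a large block carries a long history. We obtain them by showing that the dissimilarities exceeding $t$ remain evenly distributed between unions of blocks. At any scale, the process can then be restarted from slightly smaller blocks, and union bounds become affordable.

Together, these bounds show that almost all mergers join blocks of nearly equal sizes. A log-periodic function of the block sizes, which is almost subadditive under such mergers, then ties the sizes to the powers of two. Finally, we find the shape of each step by writing a compensated equation for a block count and applying a deterministic comparison lemma of Berestycki, Berestycki and Limic [2]. This last technique comes from the study of $\Lambda$-coalescents in [2] and in Limic and Talarczyk [13].

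Section 2 describes the conditional law of the dissimilarities. Section 3 contains estimates that hold at all scales. Section 4 proves Theorem 1.1, and Section 5 deals with the shape of the dendrogram. The letter $C$ stands for positive constants whose values may change. Logarithms are natural unless a base is shown.

## 2. Preliminary results

All entries $U_{ij}$ inside a block of $\Pi_t$ are at most $t$, and $d(A,B)>t$ for distinct blocks $A,B$ of $\Pi_t$. Let $N_t(x)$ be the number of blocks of $\Pi_t$ of size at most $x$. No merger increases $N_t(x)$, and every merger involving a block of size at most $x$ decreases it.

For $r\in[0,1)$, let $\mathcal H_r$ be the $\sigma$-field generated by the variables $U_{ij}\wedge r$. It determines the process up to time $r$. Under $P_r=P(\,\cdot\mid\mathcal H_r)$, the entries exceeding $r$ are independent and uniform on $(r,1)$. For $t\ge r$, put
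$$\mathcal F^r_t=\mathcal H_r\vee\sigma(\Pi_z,\ z\le t),\qquad\mathcal F_t=\mathcal F_t^0.$$

Fix $r$. A *rectangle* is a product $R=A'\times B'$ of two distinct sets that are simultaneously blocks at some time in $[r,1)$. It is born at the first such time, and dies when one of its sides takes part in a merger. We write $d(R)=d(A',B')$.

For distinct blocks $A,B$ of $\Pi_t$, let $\mathcal R(A,B)$ be the family of rectangles contained in $A\times B$. For $R$ in this family, let $\tau_R$ be the minimum of $t$ and the death time of $R$.

**Lemma 2.1.** *Given $\mathcal F_t^r$, the arrays $(U_{ij})_{A\times B}$, indexed by the unordered pairs of distinct blocks of $\Pi_t$, are independent. The array of $A\times B$ has its $P_r$-law conditioned on*
$$\mathcal K(A,B)=\{d(R)>\tau_R\text{ for all }R\in\mathcal R(A,B)\},$$
*where the rectangles and the times $\tau_R$ are regarded as fixed. The same holds when $t$ is the time of the $p$th merger after $r$.*

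*Proof.* Fix a possible list of mergers after time $r$, and condition on all entries inside the resulting blocks. These entries determine the heights of the listed mergers, and the algorithm can follow the list only if those heights are increasing and at most $t$. In that case it follows the list exactly when every coexisting pair not listed as merging has dissimilarity greater than the time at which the pair ceases to exist, or greater than $t$ if it survives.

Each of these conditions concerns either the inside of one block or a single product $A\times B$. The conditions on $A\times B$ form the event $\mathcal K(A,B)$, which depends on the inner entries only through the heights. Since $P_r$ is a product measure, the claim follows. $\square$

Let $G_R$ be the conditional distribution function of $d(R)$ at the birth of $R$, in the filtration $(\mathcal F^r_t)$. By Lemma 2.1, the next merger always occurs at the minimum of conditionally independent, absolutely continuous variables. Hence, while $R$ is alive, its sides merge with intensity $G_R'/(1-G_R)$; see [5], Chapter III. The integral of this intensity up to time $\tau$ is
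$$-\log(1-G_R(\tau))\ge G_R(\tau).\tag{2.1}$$

For $c>0$, put
$$\lambda_c(t)=\frac{ct^{c-1}}{1-t^c}.$$
This is a decreasing function of $c$.

**Lemma 2.2.** *For distinct blocks $A,B$, the conditional hazard rate of $d(A,B)$ in the filtration $(\mathcal F_t)$ is at most $\lambda_{|A||B|}$. In particular, $A$ and $B$ merge with $(\mathcal F_t)$-intensity at most $\lambda_{|A||B|}(t)$.*

*Proof.* Let $c=|A||B|$. For $c$ independent uniform variables, the maximum $\mu$ has density $c\mu^{c-1}$ and is independent of the array divided by $\mu$. The event $\mathcal K(A,B)$ is increasing in the entries. The conditional density of the maximum is therefore proportional to $c\mu^{c-1}\kappa(\mu)$, where $\kappa$ is nondecreasing. Its hazard rate at $t$ is
$$\frac{ct^{c-1}\kappa(t)}{\int_t^1c\mu^{c-1}\kappa(\mu)\,d\mu}\le\lambda_c(t).\qquad\square$$

We will also use the following statement, which is part of Lemma 10 of [2].

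**Lemma 2.3.** *Let $f,g$ be càdlàg functions on $[t',t'']$ such that $f(t)g(t)>0$ whenever $f(t)\ne0$. Then*
$$\sup_t|f(t)|\le2\sup_t\Big|f(t)+\int_{t'}^tg(z)\,dz\Big|.$$

## 3. Estimates at all scales

We divide time into *stages* $(t_j,t_{j+1}]$, $j\ge0$, and introduce the scales
$$q_j=2^{-j},\quad t_j=1-q_j,\quad h_j=q_j^{-1/2},\quad M_j=n/h_j,\quad\ell_j=\log M_j,\quad w_j=\ell_j^8h_j.$$
Up to powers of $\ell_j$, there will be $M_j$ blocks of size $h_j$ during stage $j$.

Fix a large absolute constant $\ell_*$, and assume that $\log n\ge\ell_*$. Let $J$ be the largest index with $\ell_J\ge\ell_*$. The constants $C$ in this section do not depend on $\ell_*$, and we freely use inequalities that hold once $\ell_*$ is large enough. Since the $\ell_j$ form a decreasing arithmetic progression,
$$\frac43\le\frac{w_{j+1}}{w_j}\le\sqrt2\quad(j<J),\qquad\sum_{i\le j}\ell_i^{-p}\le C\ell_j^{1-p}\quad(j\le J,\ p\ge\tfrac32).\tag{3.1}$$
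Put $\varepsilon_j=\sum_{i<j}\ell_i^{-3}\le C\ell_j^{-2}$.

For disjoint sets $S,T$, let $e_j(S,T)$ be the number of entries in $S\times T$ that exceed $t_j$. Let $\mathcal D_j\in\mathcal H_{t_j}$ be the event that every block of $\Pi_{t_j}$ has size at most $3w_j$, and that all disjoint unions $S,T$ of blocks of $\Pi_{t_j}$ satisfy
$$e_j(S,T)\le(1+\varepsilon_j)\,q_j\,(|S|\vee w_j)(|T|\vee w_j),\tag{3.2}$$
$$e_j(S,T)\ge(1-\varepsilon_j)\,q_j|S||T|\qquad\text{if }|S|\wedge|T|\ge w_j.\tag{3.3}$$
The event $\mathcal D_0$ holds almost surely.

**Lemma 3.1.** *(a) Let $j\le J$. On $\mathcal D_j$ we have $N_{t_j}(h_j/2)\le5\ell_j^8$. Moreover, for $\sigma\ge w_j$, a union of blocks of $\Pi_{t_j}$ of size at most $\sigma$ consists of at most $7\sigma/h_j$ blocks. In particular, $N_{t_j}\le7M_j$.*

*(b) For $j<J$, we have $P(\mathcal D_j\setminus\mathcal D_{j+1})\le\exp(-\ell_j^2)$.*

*Proof.* We omit the index $j$ from $h$, $w$, $\ell$ and $M$.

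(a) Let $\nu=\lceil2\ell^8\rceil$, and suppose that there are $2\nu$ blocks of size at most $h/2$. Group them into two sets $S,T$ of $\nu$ blocks each. Between any two blocks there is an entry exceeding $t_j$, so $e_j(S,T)\ge\nu^2$. But (3.2) gives $e_j(S,T)\le(1+\varepsilon_j)\nu^2/4$, a contradiction. A union of size at most $\sigma$ therefore has at most $2\sigma/h+5\ell^8\le7\sigma/h$ blocks.

(b) Condition on $\mathcal H_{t_j}$ and assume $\mathcal D_j$. Let $S,T$ be disjoint unions of blocks of $\Pi_{t_j}$, and put $\sigma=|S|\vee w$ and $\sigma'=|T|\vee w$. The variable $e_{j+1}(S,T)$ is binomial with parameters $e_j(S,T)\le2q_j\sigma\sigma'$ and $\frac12$. By Hoeffding's inequality, the bound
$$\big|e_{j+1}(S,T)-\tfrac12e_j(S,T)\big|\le\ell^{-3}q_{j+1}\sigma\sigma'\tag{3.4}$$
fails with probability at most
$$2\exp\Big(-\frac{\sigma\sigma'}{4\ell^6h^2}\Big)\le2\exp\Big(-\frac{\ell^2(\sigma\vee\sigma')}{4h}\Big).$$
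By (a), the number of pairs $(S,T)$ with $\lceil(\sigma\vee\sigma')/h\rceil=p$ is at most $(7M+1)^{14p}\le e^{16\ell p}$. Summing over $p\ge\ell^8$, we see that (3.4) holds for all pairs with probability at least $1-e^{-\ell^2}$.

Suppose that it does. Unions of blocks of $\Pi_{t_{j+1}}$ are unions of blocks of $\Pi_{t_j}$, and $w_{j+1}\ge w$. So (3.2) and (3.3) hold with index $j+1$.

Finally, a block of $\Pi_{t_{j+1}}$ of size greater than $3w_{j+1}\ge4w$ would be a union of blocks of $\Pi_{t_j}$, each of size at most $3w$. It could then be split into two such unions $S,T$ of size at least $w$. By (3.3) and (3.4) we would have $e_{j+1}(S,T)>0$, which is impossible inside a block. $\square$

The next lemma restarts the process slightly below a given scale $y$.

**Lemma 3.2.** *Let $y\ge\frac12$ and suppose that $L_y:=\log(n/y)\ge\ell_*$. There is an index $i<J$, with $\ell_i\ge L_y/2$ and with either $i=0$ or $h_i<y$, such that the following holds on $\mathcal D_i$ for $r=t_i$.*

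*(a) For $\sigma\ge y$, a union of blocks of $\Pi_r$ of size at most $\sigma$ consists of at most $CL_y^8\sigma/y$ blocks. In particular, $N_r\le CL_y^8n/y$.*

*(b) Let $t\in(0,1)$ satisfy $y^2\log(1/t)\le L_y$. Then $t>r$, and for all disjoint unions $S,T$ of blocks of $\Pi_r$,*
$$P_r(d(S,T)\le t)\ge t^{(1+CL_y^{-2})(|S|\vee y)(|T|\vee y)},$$
$$P_r(d(S,T)\le t)\le t^{(1-CL_y^{-2})|S||T|}\qquad\text{if }|S|\wedge|T|\ge y.$$

*Proof.* Let $i\le J$ be the largest index with $w_i\le y$, and let $i=0$ if there is none. Since $w_J>ne^{-\ell_*}\ge y$, we have $i<J$. In both cases $\frac12\le y/h_i\le2\ell_i^8$. As $\ell_i-L_y=\log(y/h_i)$, it follows that $L_y/2\le\ell_i\le2L_y$. Part (a) now follows from Lemma 3.1(a).

If $i=0$, the probability in (b) equals $t^{|S||T|}$. Otherwise $w_i\le y$, so $q_i\ge\ell_i^{16}/y^2$. With $s=\log(1/t)$, we get $s\le s/q_i\le CL_y^{-15}$. Thus $t>r$, and
$$P_r(d(S,T)\le t)=\Big(1-\frac{1-t}{q_i}\Big)^{e_i(S,T)}=\exp\Big(-\big(1+O(L_y^{-15})\big)\frac{s\,e_i(S,T)}{q_i}\Big).$$
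It remains to insert (3.2) and (3.3). $\square$

Let $\mathcal C_j$ be the event that
$$N_t(x)\le\ell_j^{11}t^{-x^2}\qquad\text{for all }x>0\text{ and all }t\in[t_j,t_{j+1}]\text{ with }t>0.\tag{3.5}$$

**Lemma 3.3.** *For $j<J$, we have $P\big((\mathcal D_0\cap\dots\cap\mathcal D_j)\setminus\mathcal C_j\big)\le\exp(-\ell_j^2)$.*

*Proof.* We again omit the index $j$, and write $s=\log(1/t)$. By Lemma 3.1(a), inequality (3.5) holds on $\mathcal D_j$ whenever $x\le h/2$ or $sx^2\ge\ell-5$.

Now fix $t$ in the stage and $x\ge h/2$ with $sx^2\le\ell$. Then
$$q/2\le s\le4\ell q,\qquad h/2\le x\le h\sqrt{2\ell}.\tag{3.6}$$
Apply Lemma 3.2 with $y=h/2$. It gives an index $i\le j$. Condition on $\mathcal H_{t_i}$ and assume $\mathcal D_i$.

A union of blocks of $\Pi_{t_i}$ of size at most $x$ consists of at most $C\ell^{17/2}$ blocks. So there are at most $\exp(C\ell^{19/2})$ such unions. Two disjoint ones have dissimilarity at most $t$ with probability at least $t^{x^2}/2$. Within a disjoint family, these events are independent for different pairs.

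Put $\nu=\lceil\ell^{10}t^{-x^2}\rceil$. If $N_t(x)\ge\nu$, then there are $\nu$ disjoint unions for which none of these events occurs. This has probability at most
$$\exp\big(C\nu\ell^{19/2}-\nu(\nu-1)t^{x^2}/4\big)\le\exp(-\ell^{10}).$$

To treat all $(t,x)$ with $x>h/2$ and $sx^2<\ell-5$ at once, round $s$ and $x$ up to geometric grids of ratio $1+1/\ell$. When $j\ge1$, let the grid for $s$ contain $\log(1/t_j)$. Rounding can only increase $N_t(x)$, and it increases $sx^2$ by at most $4$. By (3.6), at most $\ell^3$ grid points are involved. A union bound completes the proof. $\square$

For $0\le j<J$, put
$$\Omega_j=\mathcal D_0\cap\dots\cap\mathcal D_{j+1}\cap\mathcal C_0\cap\dots\cap\mathcal C_j,$$
and let $\Omega_{-1}=\mathcal D_0$. We have shown that
$$P(\Omega_{j-1}\setminus\Omega_j)\le2\exp(-\ell_j^2).\tag{3.7}$$
In particular, $P(\Omega_j)\to1$ for any $j=j(n)$ such that $\ell_j\to\infty$.

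We can now bound the number of mergers between blocks of unequal sizes. Put $\delta_j=30\ell_j^{-1}\log\ell_j$, which we may assume to be at most $1/100$. Let $Z_j(\rho)$ be the number of mergers in stage $j$ between blocks whose sizes $a\ge a'$ satisfy $a'\le h_j/2$ or $a'\le\rho a$.

**Proposition 3.4.** *For $j<J$ and $\frac12\le\rho\le1-\delta_j$,*
$$E[Z_j(\rho);\Omega_j]\le\ell_j^{14}M_j^\rho.$$

*Proof.* We omit the index $j$. On $\Omega_j$, at most $5\ell^8$ mergers have $a'\le h/2$. For the others, $a'\in(h/2,3w_{j+1}]$. Cover this range by $C\ell\log\ell$ intervals of the form $(x/(1+1/\ell),x]$. Fix one interval, and define $t_*$ by $t_*^{x^2}=M^{-\rho}$. We count the mergers with $a'$ in this interval and $a'\le\rho a$.

Each such merger decreases $N_t(x)$. So by (3.5), at most $\ell^{11}M^\rho$ of them occur in the stage after time $t_*$.

For the earlier ones, note that $aa'\ge c:=x^2(1-2/\ell)/\rho$. By Lemma 2.2, their total intensity is at most $N_{t-}N_{t-}(x)\lambda_c(t)$. On $\Omega_j$, they all occur at times when
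$$N_{t-}\le7M\qquad\text{and}\qquad N_{t-}(x)\le\ell^{11}t^{-x^2}.$$
These conditions are predictable, and $t_*^c\le\frac12$. The expected number of such mergers on $\Omega_j$ is therefore at most
$$14M\ell^{11}\int_0^{t_*}ct^{c-x^2-1}\,dt=14M\ell^{11}\frac{c}{c-x^2}\,t_*^{c-x^2}\le C\ell^{12}M^\rho.$$
Here we used $c/(c-x^2)\le\ell$ and $t_*^{c-x^2}=e^2M^{\rho-1}$. Summing over the intervals proves the claim. $\square$

Call a merger in stage $j$ *bad* if it is counted by $Z_j(1-\delta_j)$, and *good* otherwise. Let $Q_j$ be the sum of the sizes of the blocks created by bad mergers in stage $j$. Since $M_j^{-\delta_j}=\ell_j^{-30}$, Proposition 3.4 gives
$$E[Q_j;\Omega_j]\le3w_{j+1}\ell_j^{-16}M_j\le5n\ell_j^{-8}.\tag{3.8}$$
A good merger joins blocks larger than $h_j/2$, and the result is at least $3/2$ times as large as either of them. No block exceeds $3w_{j+1}$. Hence, on $\Omega_j$,
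$$\text{each object takes part in at most }C\log\ell_j\text{ good mergers in stage }j.\tag{3.9}$$
By (3.1), we also have
$$\sum_{j<J}\delta_j^2\log\ell_j\le C.\tag{3.10}$$

We measure the distance of a size from the powers of two by
$$\varphi(x)=x\big(1-\cos(2\pi\log_2x)\big).$$
Note that $\varphi(1)=0$, that $\varphi(2x)=2\varphi(x)$, and that $0\le\varphi(x)\le2x$.

**Proposition 3.5.** *For $j<J$ and $t\le t_{j+1}$,*
$$E\Big[\sum_{A\in\Pi_t}\varphi(|A|);\Omega_j\Big]\le Cn\ell_j^{-7}.$$

*Proof.* With $\omega=2\pi/\log2$, we have $|\varphi'|\le12$ and
$$\varphi''(x)=x^{-1}\big(\omega\sin(\omega\log x)+\omega^2\cos(\omega\log x)\big).$$
Thus $|\varphi''(x)|\le100/x$. Moreover, $\varphi''(x)<0$ forces $\cos(\omega\log x)<\frac12$, and hence $\varphi(x)>x/2$.

Consider a good merger in stage $i$, with sizes $a\ge a'\ge(1-\delta_i)a$. For some $\xi\in[a',a]$,
$$\varphi(a+a')=2\varphi\Big(\frac{a+a'}2\Big)=\varphi(a)+\varphi(a')-\tfrac14(a-a')^2\varphi''(\xi).$$
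If $\varphi''(\xi)<0$, then $\varphi(a)\ge\xi/2-12\delta_ia\ge a/4$. In all cases, therefore,
$$\varphi(a+a')\le(1+C\delta_i^2)\big(\varphi(a)+\varphi(a')\big).$$

Apply this inequality repeatedly, going down the dendrogram from each block of $\Pi_t$. Stop at singletons and at blocks created by bad mergers. By (3.9) and (3.10), the product of the factors $1+C\delta_i^2$ along any path is bounded on $\Omega_j$. Singletons contribute nothing, so
$$\sum_{A\in\Pi_t}\varphi(|A|)\le C\sum_{i\le j}Q_i\qquad\text{on }\Omega_j.$$
The result follows from (3.8) and (3.1). $\square$

## 4. Proof of Theorem 1.1

We first state four lemmas describing a single step of the staircase, and deduce the theorem from them. Their proofs occupy the subsections that follow.

Let $k=k(n)\ge0$ be any sequence with $m_k\to\infty$. Write
$$b=2^k,\qquad m=m_k,\qquad L=\log m,\qquad u_k(\theta)=m_k^{-\theta/4^k}.$$
The first lemma describes the plateau before the step.

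**Lemma 4.1.** *Fix $\theta\in[\frac32,3]$. At time $u_k(\theta)$, there are $m+o_P(m)$ blocks that are $k$-regular, and $o_P(m)$ other blocks.*

Put $t^-=u_k(\frac32)$ and $t^+=u_{k+1}(\frac32)$. Let $\mathcal A$ be the family of $k$-regular blocks of $\Pi_{t^-}$.

**Lemma 4.2.** *All but $o_P(m)$ of the mergers in $(t^-,t^+]$ join two members of $\mathcal A$ into a $(k+1)$-regular block that is still present at time $t^+$.*

Fix $\Theta\ge1$, and define $u$ by $mu^{b^2}=\Theta$. For large $n$ we have $t^-<u<t^+$. The next lemma says that the bound of Lemma 2.2 is asymptotically attained, on average over the pairs in $\mathcal A$.

**Lemma 4.3.** *The expected number of pairs $\{A,B\}\subset\mathcal A$ with $d(A,B)\le u$ is at least $(1-o(1))\,m\Theta/2$.*

**Lemma 4.4.** *We have*
$$\sup_{t^-\le t\le u}\Big|\frac{N_t}m-\frac12\Big(1+\frac1{1+mt^{b^2}}\Big)\Big|\to0\qquad\text{in probability.}$$

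Now let $t$ be as in Theorem 1.1, and take $k=k(t)$. If $k=0$, then $m=n\to\infty$. If $k\ge1$, the minimality of $k$ gives $t^{b^2}>(2m)^{-2}$. Consequently
$$n^2(1-t)\le m^2b^2\log(1/t)\le2m^2\log(2m),$$
so again $m\to\infty$, and moreover $t\ge u_k(3)$ for large $n$. In both cases $t\le u_k(\frac12)\le t^+$.

Since $N$ is nonincreasing, Lemma 4.1 yields
$$\tfrac12m-o_P(m)\le N_t\le m+o_P(m).\tag{4.1}$$
(For $k=0$ the upper bound is trivial.) Passing to subsequences, we need only consider three cases.

- If $t\le t^-$, then $N_t\ge N_{t^-}=m+o_P(m)$ and $v_t\sim m$, so (4.1) gives the result.
- If $t>t^-$ and $mt^{b^2}$ is bounded, the result is Lemma 4.4.
- If $mt^{b^2}\to\infty$, then $v_t\sim m/2$. For every fixed $\Theta$ we eventually have $N_t\le N_u$. Apply Lemma 4.4, let $\Theta\to\infty$, and use the lower bound in (4.1).

This proves Theorem 1.1.

### 4.1. Proof of Lemma 4.1

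Let $t=u_k(\theta)$ lie in stage $j$. Since $\log(1/t)=\theta L/b^2$, the quantity $h_j^2$ is within a constant factor of $1\vee(b^2/L)$. Hence $b/(C\sqrt L)\le h_j\le Cb$ and $\ell_j\sim L$. In particular, $j<J$ for large $n$, and $P(\Omega_j)\to1$.

We work on $\Omega_j$, and divide the blocks of $\Pi_t$ that are not $k$-regular into four classes.

(i) *Blocks of size at most $0.55b$.* By (3.5), there are at most $\ell_j^{11}m^{0.91}=o(m)$ of these.

(ii) *Blocks of size $a\in(0.55b,1.9b)$ that are not $k$-regular.* These satisfy $a\le CL^4\varphi(a)$. By Proposition 3.5, their total size is $O_P(nL^{-3})$.

(iii) *Blocks of size at least $1.9b$ created by a bad merger.* Their total size is at most $\sum_{i\le j}Q_i$, which is $o_P(n)$ by (3.8).

(iv) *Blocks of size at least $1.9b$ created by a good merger.* Both parents of such a block have size at least $0.9b$. At any time there are at most $m^2$ pairs of blocks that large. By Lemma 2.2, the expected number of mergers of such pairs up to time $t$ is at most
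$$m^2\int_0^t\lambda_{0.81b^2}(z)\,dz\le2m^{2-0.81\theta}\le2m^{4/5}.$$
Each block has size at most $3w_{j+1}\le CbL^8$. So the total size of this class is $o_P(n)$.

The blocks in classes (ii)–(iv) have size at least $0.55b$, so they are $o_P(m)$ in number. All four classes together have total size $o_P(n)$. The $k$-regular blocks thus cover $n-o_P(n)$ objects, and there are $m+o_P(m)$ of them. $\square$

### 4.2. Proof of Lemma 4.2

Apply Lemma 4.1 to $k$ and to $k+1$. There are $m/2+o_P(m)$ mergers in $(t^-,t^+]$, and $\Pi_{t^+}$ has $m/2+o_P(m)$ blocks that are $(k+1)$-regular. Only $o_P(m)$ of these contain a block of $\Pi_{t^-}$ outside $\mathcal A$. Each of the others is a union of members of $\mathcal A$, and by its size it is a union of exactly two. These blocks account for all but $o_P(m)$ of the mergers. $\square$

### 4.3. Proof of Lemma 4.3

Apply Lemma 3.2 with $y=b/2$, and let $i$ and $r=t_i$ be as given there. Part (b) of that lemma applies to both $t^-$ and $u$. By (3.7), we have $P(\mathcal D_i)\to1$. We work on $\mathcal D_i$ and condition on $\mathcal F^r_{t^-}$, so that the rectangles and the times $\tau_R\le t^-$ are fixed.

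For a fixed rectangle $R$, write $\pi_t(R)=P_r(d(R)\le t)$. For distinct $A,B\in\mathcal A$, Lemma 3.2(b) gives
$$\pi_u(A\times B)=(1+o(1))\,\Theta/m,\tag{4.2}$$
uniformly in the pair. By Lemma 2.1, and since $P_r(\mathcal K(A,B))\le1$,
$$P\big(d(A,B)\le u\mid\mathcal F^r_{t^-}\big)\ge\pi_u(A\times B)-P_r\big(d(A,B)\le u,\ \mathcal K(A,B)^c\big).\tag{4.3}$$

For $R\in\mathcal R(A,B)$, let $\mathcal V_R$ be the event that $d(R)\le\tau_R$, while $d(R')>\tau_{R'}$ for all rectangles $R'$ strictly contained in $R$. The events $\mathcal V_R$ cover $\mathcal K(A,B)^c$. Each depends only on the entries in $R$, so
$$P_r\big(d(A,B)\le u,\ \mathcal V_R\big)=\pi_u(A\times B)\,\frac{P_r(\mathcal V_R)}{\pi_u(R)}.\tag{4.4}$$
We bound the last ratio in two ways, according to the shape of $R$.

Suppose first that both sides of $R$ have size greater than $3b/4$. By Lemma 3.2(b), for large $n$,
$$\frac{P_r(\mathcal V_R)}{\pi_u(R)}\le\frac{\pi_{t^-}(R)}{\pi_u(R)}\le2\Big(\frac{t^-}u\Big)^{9b^2/16}\le m^{-1/4}.$$
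By Lemma 3.2(a), each of $A$ and $B$ is a union of at most $CL^8$ blocks of $\Pi_r$. Therefore $\mathcal R(A,B)$ has at most $CL^{16}$ members.

Suppose next that one side of $R$ has size at most $3b/4$. Lemma 3.2(b) then gives $\pi_u(R)\ge m^{-4/5}$ for large $n$. By Lemma 2.1, $G_R$ is the distribution function of $d(R)$ under $P_r$, conditioned on the constraints of the rectangles strictly contained in $R$. (The remaining constraint, that $d(R)$ exceeds the birth time of $R$, is then automatic.) Hence $P_r(\mathcal V_R)\le G_R(\tau_R)$, and
$$\frac{P_r(\mathcal V_R)}{\pi_u(R)}\le m^{4/5}G_R(\tau_R).$$

Let $\Gamma$ be the sum of $G_R(\tau_R)$ over all pairs $\{A,B\}\subset\mathcal A$ and all $R\in\mathcal R(A,B)$. No rectangle occurs twice in this sum. By (2.1), $\Gamma$ is at most the $(\mathcal F^r_t)$-compensator of the number of mergers in $(r,t^-]$. Thus, on $\mathcal D_i$,
$$E[\Gamma\mid\mathcal H_r]\le N_r\le CL^8m,$$
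and so $m^{4/5}\Gamma=o_P(m^2)$.

Now sum (4.3) over the pairs, using (4.2) and (4.4). The conditional expectation of the number of pairs with $d(A,B)\le u$ is at least
$$\frac\Theta m\Big[(1-o(1))\binom{|\mathcal A|}2-2m^{4/5}\Gamma\Big].$$
By Lemma 4.1, this equals $(1-o_P(1))\,m\Theta/2$. The conditional expectation is nonnegative, so the lemma follows on taking expectations. $\square$

### 4.4. Proof of Lemma 4.4

We return to the filtration $(\mathcal F_t)$. For $t\in[t^-,u]$, let $V_t$ be the number of members of $\mathcal A$ that are still blocks. Let $Y_t$ be the number of mergers between two members of $\mathcal A$ in $(t^-,t]$. By Lemmas 4.1 and 4.2, uniformly in $t$,
$$V_t=m-2Y_t+o_P(m),\qquad N_t=m-Y_t+o_P(m).\tag{4.5}$$

For distinct $A,B\in\mathcal A$, let $\lambda_{AB}$ be the hazard rate of $d(A,B)$ given $\mathcal F_{t^-}$. It is the intensity of their merger as long as both are blocks. Put $c=b^2(1-L^{-2})^2$. Lemma 2.2 gives $\lambda_{AB}\le\lambda_c$. Also, uniformly on $[t^-,u]$,
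$$\alpha(t):=m\int_{t^-}^t\lambda_c(z)\,dz=mt^{b^2}+o(1).\tag{4.6}$$

Consider the nonnegative variable
$$\mathcal E=\sum_{\{A,B\}\subset\mathcal A}\int_{t^-}^u(\lambda_c-\lambda_{AB})(z)\,dz.$$
Deterministically $|\mathcal A|\le(1+o(1))m$, so the terms $\lambda_c$ contribute at most $(1+o(1))m\Theta/2$. As in (2.1), the integral of $\lambda_{AB}$ is at least $P(d(A,B)\le u\mid\mathcal F_{t^-})$. Lemma 4.3 therefore shows that $E\mathcal E=o(m)$.

The compensator of $Y$ differs from $\int_{t^-}^t\binom{V_z}2\lambda_c(z)\,dz$ by at most $\mathcal E$. The compensated process is a martingale with quadratic variation $Y_t\le m$, so its supremum is $O_P(\sqrt m)$ by Doob's inequality. With $X_t=V_t/m$, relation (4.5) gives
$$X_t=1-\int_{t^-}^tX_z^2\,d\alpha(z)+o_P(1),$$
uniformly in $t$.

The function $1/(1+\alpha)$ solves the same equation with no error term. Apply Lemma 2.3 to
$$f=X-\frac1{1+\alpha},\qquad g=\Big(X^2-\frac1{(1+\alpha)^2}\Big)\alpha'.$$
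It follows that $\sup|f|\to0$ in probability. By (4.5), $N_t/m=(1+X_t)/2+o_P(1)$, and (4.6) completes the proof. $\square$

## 5. On the shape of the dendrogram

### 5.1. Proof of Theorem 1.3

Here $K\le m<2K$, so the lemmas of Section 4 apply. We have $N_{t^-}=m+o_P(m)$ and $N_{t^+}=m/2+o_P(m)$. The partition into $K$ blocks is therefore $o_P(m)$ mergers away from $\Pi_t$, for some random $t\in[t^-,t^+]$. One merger affects only three blocks, so it suffices to prove both statements for this $\Pi_t$.

(a) There are $m-K+o_P(m)$ mergers in $(t^-,t]$. By Lemma 4.2, all but $o_P(m)$ of them replace two $k$-regular blocks by one $(k+1)$-regular block that persists until $t^+$. Together with Lemma 4.1, this gives both counts.

(b) Below every imperfect block, the dendrogram contains a merger of two perfect blocks of different sizes. The ratio of these sizes is at most $\frac12$. Let $t^+$ lie in stage $j$. The number of imperfect blocks of $\Pi_t$ is then at most $\sum_{i\le j}Z_i(\frac12)$. By Proposition 3.4, the expectation of this sum on $\Omega_j$ is at most
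$$\sum_{i\le j}\ell_i^{14}M_i^{1/2}\le C\sqrt n\log^{14}n=o(K).$$
Since $P(\Omega_j)\to1$, the claim follows. $\square$

### 5.2. Proof of Theorem 1.4

We may assume that $\log n\ge\ell_*$. Let $H$ be the binary entropy function. Summing over all mergers, with block sizes $a$ and $a'$, we have the standard identities
$$n\Delta_n=\sum(a+a'),\qquad n\log_2n=\sum(a+a')\,H\Big(\frac a{a+a'}\Big).$$
The second follows by telescoping $x\log_2x$. Since $4p(1-p)\le H(p)\le1$,
$$0\le n(\Delta_n-\log_2n)\le\sum\frac{(a-a')^2}{a+a'}.\tag{5.1}$$

Let $j_*$ be the first $j<J$ for which $\Omega_j$ fails, and let $j_*=J$ if there is none. We split the last sum in (5.1) into three parts.

A good merger in a stage $j<j_*$ contributes at most $\delta_j^2(a+a')$. By (3.9) and (3.10), these mergers contribute at most $Cn$ in total.

The bad mergers in these stages contribute at most $\sum_{j<J}Q_j\mathbf 1_{\Omega_j}$. By (3.8), the expectation of this sum is at most $Cn$.

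Finally, $\mathcal D_{j_*}$ holds by the definition of $j_*$. So at most $7M_{j_*}$ mergers occur after time $t_{j_*}$, and each contributes at most $n$. By (3.7),
$$EM_{j_*}\le e^{\ell_*+1}+2\sum_{j<J}e^{\ell_j-\ell_j^2},$$
which is bounded by an absolute constant. Taking expectations in (5.1) proves the theorem. $\square$

### 5.3. Oscillations at a fixed threshold

Fix $t\in(0,1)$, and put
$$\gamma_n=\sqrt{\frac{\log n}{\log(1/t)}},\qquad b_n=2^{\lceil\log_2\gamma_n\rceil}.$$
Let $n\to\infty$ along a sequence for which the fractional part of $\log_2\gamma_n$ tends to some $\xi\in(0,1)$.

For $k=k(t)$, the size $2^k$ is eventually $b_n/2$ or $b_n$, and
$$m_kt^{4^k}=n^{1-4^k/\gamma_n^2+o(1)}.$$
This tends to infinity in the first case and to zero in the second. Either way $v_t\sim n/b_n$, and Theorem 1.1 gives
$$\frac{\gamma_nN_t}n\to2^{\xi-1}\qquad\text{in probability.}$$
Thus $N_t$ is of order $n/\sqrt{\log n}$, but $N_t\sqrt{\log n}/n$ has no limit. By Theorem 1.3 with $K=\lfloor n/b_n\rfloor$, all but a vanishing fraction of the blocks have exactly $b_n$ elements. The largest clique of $G(n,t)$ has about $2\gamma_n^2$ vertices, so the typical cluster size is only of the order of the square root of the clique number.

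Our results do not give the joint limit law of the last few mergers, or the maximal depth of the dendrogram. The proof also uses the threshold graphs of Erdős and Rényi [8] in an essential way, and does not cover average linkage.
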